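\documentclass[aps,pre,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\z}{\boldsymbol{\zeta}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ps}{\boldsymbol{\psi}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}

\title{Turing patterns on a two-component growing system:\\ The exact instability threshold for linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the time-dependent homogeneous state of a two-component reaction-diffusion system on a linearly growing interval is stable under the full nonlinear dynamics. Let $\lambda(k)$ be the fixed-domain dispersion relation and $\Gamma=\max_k\int_k^{2k}\lambda(q)q^{-2}dq$. We prove that the state is exponentially stable if $\Gamma<0$, and unstable if $\Gamma>0$ and one quadratic coupling coefficient is nonzero. This threshold is independent of the growth rate and lies strictly inside the classical Turing region. The linearized equation is exponentially stable on both sides of it: the instability is carried by a cascade of wavenumber doublings. For exponential growth there is no diffusion-driven instability in this sense. For the Brusselator with $A=1$ and diffusion ratio $0.1$, linear growth moves the bifurcation from $B\approx1.732$ to a value between $1.77$ and $1.80$.
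\end{abstract}

\maketitle

\section{Presentation}

On a fixed domain, the Turing conditions decide whether an arbitrarily small disturbance of the homogeneous state can reach a finite size. On a domain that grows without bound, each Fourier mode crosses the unstable band in a finite time and then decays. Conditions for the growth of one mode at one instant then leave the question open.

Here we answer it for linear growth, the case studied by Ledesma-Dur\'an in Ref.~\cite{part3}. The idea is the following. On a domain of length $l_1t$, the mode $\kappa$ has actual wavenumber $\kappa/(l_1t)$. While this falls from $2k$ to $k$, the logarithm of the amplitude changes by about $(\kappa/l_1)\int_k^{2k}\lambda(q)q^{-2}dq$. The quadratic terms then create the mode $2\kappa$, with the square of that amplitude, and the process starts again. Squaring does not change the log-amplitude per unit $\kappa$. This suggests that stability is decided by the sign of
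\begin{equation}\label{eq:Gamma}
\Gamma=\max_{k>0}\int_k^{2k}\frac{\lambda(q)}{q^2}\,dq .
\end{equation}
Section~\ref{sec:conditions} proves this, and the precise statement is Result~\ref{res:main} at the end of that section. Section~\ref{sec:case} applies it to the Brusselator.

\subsection{Summary of previous work: Homogeneous state and conditions on single modes}

In the fixed coordinate $\xi\in[0,1]$, the concentrations on a domain of length $l(t)$ satisfy
\begin{equation}\label{eq:system}
\partial_t\mathbf c+g(t)\mathbf c=l(t)^{-2}\,\D\,\partial_\xi^2\mathbf c+\mathbf f(\mathbf c),\qquad g=\dot l/l,\qquad \D=\mathrm{diag}(d_u,d_v).
\end{equation}
We use periodic boundary conditions. Zero-flux conditions are covered by even reflection, because the unstable solutions constructed below are even. The homogeneous state solves $\dot{\mathbf c}_s+g\mathbf c_s=\mathbf f(\mathbf c_s)$, and $\z=\mathbf c-\mathbf c_s$ is the perturbation.

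Let $\mathbf f(\mathbf c_0)=0$, let $\J=(j_{mn})$ be the Jacobian at $\mathbf c_0$, and let $\lambda(k)$ be the largest real part of the eigenvalues of $\A(k)=\J-k^2\D$. With $\tau$ for trace and $\Delta$ for determinant, the classical conditions are
\begin{equation}\label{eq:classical}
\tau_\J<0<\Delta_\J,\qquad \sigma_{\D\J}\equiv d_vj_{11}+d_uj_{22}>2\sqrt{\Delta_\D\Delta_\J}.
\end{equation}
They say that $\lambda(0)<0$ and that $\lambda>0$ on a band $(k_-,k_+)$. Nonlinear instability on a fixed domain is treated in Ref.~\cite{guo}.

Corrections to \eqref{eq:classical} for slow growth were derived in Ref.~\cite{mgm}, and history dependence was analyzed in Ref.~\cite{klika}. Van Gorder, Klika and Krause \cite{vgkk} gave differential inequalities for the transient growth of each mode under general growth laws. Ledesma-Dur\'an \cite{part2,part3} proposed conditions based on a potential function for each mode, and tested them numerically. For linear growth, the inequalities S1, S2, I4 and I5 of Ref.~\cite{part3} reduce to \eqref{eq:classical} as $t\to\infty$. Long-time criteria are known for domains that converge or become periodic \cite{hms}, and for time-periodic systems \cite{liang}. All these criteria concern individual modes of the linearized equation.

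Several ideas used here come from elsewhere. Frequency doubling of finite-amplitude patterns on growing domains is described in Ref.~\cite{crampin}. The closest precedent for our mechanism is the work of Asch, Avery, Cortez and Scheel \cite{asch}. They predict the outcome of a slow passage through the Eckhaus instability by following the log-amplitudes of a few modes through resonances such as $\lambda_2=2\lambda_1$. Nonlinear recycling of transient growth, and Fourier weights fitted to the worst cascade, are familiar from shear flows \cite{trefethen,bm}. That a nonautonomous system can be unstable although its linearization decays goes back to Perron \cite{perron}.

\section{Turing conditions for linear growth with time dependent homogeneous state}\label{sec:conditions}

Let $l=l(0)(1+rt)$ with any $r>0$. We shift the origin of time so that $l=l_1t$ for $t\ge t_0=1/r$. We assume:
\begin{itemize}
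\item[(H1)] $\tau_\J<0<\Delta_\J$, $\mathbf c_s(t)\to\mathbf c_0$, and $\mathbf f$ is real analytic near the closure of the orbit of $\mathbf c_s$.
\item[(H2)] $j_{11}>0$ and $0<d_u<d_v$.
\end{itemize}
The convergence in (H1) holds, for instance, if $\mathbf c_s(t_0)=\mathbf c_0$ and $r$ is small. Every system satisfying \eqref{eq:classical} satisfies (H2) after labeling the species.

We write $|\cdot|$ for the maximum norm on $\mathbb C^2$ and $\|\cdot\|$ for its supremum over $\xi$. The state is \emph{stable} if $\sup_t\|\z(t)\|\to0$ as $\|\z(t_0)\|\to0$. By (H1) it is stable to homogeneous perturbations, so any instability is a Turing instability in the usual sense \cite{liang}. The letters $C,c$ denote positive constants that may depend on the system, including $r$ and $l(0)$, but not on time or on mode numbers.

Variation of constants gives $\mathbf c_s-\mathbf c_0=O(1/t)$. Hence, with $\partial_x=l^{-1}\partial_\xi$,
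\begin{equation}\label{eq:pert}
\partial_t\z=[\J+\D\partial_x^2+\mathsf R(t)]\z+\sum_{j\ge2}\mathbf N_j(t)[\z,\dots,\z],
\end{equation}
where $\mathsf R=O(1/t)$, the $j$-linear forms satisfy $|\mathbf N_j|\le C^j$, and $\mathbf N_2=\frac12\mathbf f''(\mathbf c_0)+O(1/t)$.

\subsection{The linearized problem}

The hypotheses imply $j_{22}<0$ and $j_{12}j_{21}<0$. Put
\[
\omega=\sqrt{-j_{12}j_{21}},\quad \bar d=\tfrac12(d_v-d_u),\quad X(k)=\tfrac12(j_{11}-j_{22})+\bar dk^2,\quad S(k)=\sqrt{X^2-\omega^2}.
\]
The eigenvalues and eigenvectors of $\A(k)$ are
\[
\lambda_\pm=\tfrac12(\tau_\J-\tau_\D k^2)\pm S,\qquad \ev_+=\Big(1,\frac{j_{21}}{X+S}\Big)^T,\qquad \ev_-=\Big(\frac{-j_{12}}{X+S},1\Big)^T .
\]
Let $k_0$ be the least $k\ge0$ with $X\ge\omega$. The eigenvalues are complex for $k<k_0$, and real and distinct for $k>k_0$. Note that $\lambda=\mathrm{Re}\,\lambda_+\le j_{11}-d_uk^2$ and that $\lambda<0$ on $[0,k_0]$.

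Let $\Phi_\kappa(t,s)$ be the linear propagator of the mode $e^{i\kappa\xi}$, and let $k(t)=|\kappa|/l(t)$. The function $e(k)=j_{21}/(X+S)$ is bounded and absolutely continuous, with finite total variation. For a solution $(u,v)$ put $w=v-eu$. Up to the terms from $\mathsf R$, we have $\dot u=\lambda_+u+j_{12}w$ and $\dot w=\lambda_-w-\dot eu$. For $\epsilon\le1$, the logarithmic derivative of $\epsilon|u|+|w|$ at time $t'$ is therefore at most $\lambda+C\epsilon+(|\dot e|+C/t')/\epsilon$. Integrating with $\epsilon=(t_0/t)^{1/2}$ gives
\begin{equation}\label{eq:prop}
|\Phi_\kappa(t,s)|\le C\exp\Big(t^{2/3}+\int_s^t\lambda(k(t'))\,dt'\Big).
\end{equation}

Since $\lambda\le-c+Ck-d_uk^2$, for $t\ge2t_0$ we have
\[
\int_{t_0}^t\lambda\,dt'\le-c(t-t_0)+C|\kappa|\ln(t/t_0)-c\kappa^2 .
\]
Summing \eqref{eq:prop} over $\kappa$ shows that \emph{the linearized equation is exponentially stable, however deep the parameters lie in the region \eqref{eq:classical}}.

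\subsection{Doubling is the most efficient interaction}

The integral in \eqref{eq:Gamma} tends to $-\infty$ as $k\to0$ or $k\to\infty$, so the maximum exists. Define
\[
\gamma=\frac{\max(\Gamma,0)}{\ln2},\qquad h(k)=k\int^k\frac{\lambda(q)-\gamma q}{q^2}\,dq,\qquad E(x,y)=h(x+y)-h(x)-h(y),
\]
for $x,y>0$. The constant of integration does not affect $E$. We have
\begin{equation}\label{eq:h}
h-kh'=\gamma k-\lambda,\qquad \mu\equiv h''=\frac{\lambda'-\gamma}{k},\qquad E(k,k)=2k\Big(\int_k^{2k}\frac{\lambda}{q^2}\,dq-\gamma\ln2\Big).
\end{equation}

The number $E(x,y)$ is the mean of $\lambda(q)-\gamma q$ for the probability measure $(x1_{[x,x+y]}+y1_{[y,x+y]})q^{-2}dq$. This measure has second moment $2xy$ and gives mass at most $2x/\eta$ to $[\eta,\infty)$. Therefore
\begin{equation}\label{eq:Ebounds}
E(x,y)\le j_{11}-2d_uxy,\qquad \limsup_{x\to0}\,\sup_yE(x,y)\le\lambda(0).
\end{equation}
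In particular, the superlevel sets of $E$ above $\lambda(0)$ are compact in $(0,\infty)^2$.

\begin{lemma}\label{lem:doubling}
If $\sup E>\lambda(0)$, the supremum is attained at exactly one point. This point has the form $(a,a)$, with $a>k_0$ and $\mu(a)>0>\mu(2a)$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a maximum with $x\le y$. Then $h'(x)=h'(y)=h'(x+y)$. We have $\mu=-\tau_\D-\gamma/k$ for $k<k_0$, and $\mu=-\tau_\D-\gamma/k+2\bar dX/S$ for $k>k_0$. Hence $E(\cdot,y)$ is convex on $(0,k_0]$. A critical point in that interval would minimize it there, giving $E(x,y)\le\lambda(0)$ by \eqref{eq:Ebounds}. So $x>k_0$.

For $k>k_0$,
\[
\mu'=\frac{\gamma-4\bar d^{\,2}\omega^2(k/S)^3}{k^2},\qquad \frac{S^2}{k^2}=\bar d^{\,2}k^2+2\bar dX(0)+\frac{X(0)^2-\omega^2}{k^2}.
\]
The numerator of $\mu'$ thus either increases, or decreases and then increases. So $(k_0,\infty)$ splits into three consecutive intervals, some possibly empty. On the first, $\mu$ is increasing and strictly concave. On the second it is strictly decreasing. On the third it increases to its limit $-2d_u<0$. Consequently $\{\mu\ge0\}$ is an interval, and $\mu$ changes sign at most twice, in the order $-,+,-$.

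Suppose $x<y$. Since $\int_x^y\mu=\int_y^{x+y}\mu=0$, the change from $-$ to $+$ occurs at some $z\in(x,y)$, and $\mu>0$ on $(z,y]$. Moreover, $\mu'>\mu'(z)$ on $[x,z)$ and $\mu'<\mu'(z)$ on $(z,y]$. Thus
\[
\mu(y)^2-\mu(x)^2=2\int_x^y\mu(k)\,[\mu'(k)-\mu'(z)]\,dk<0,
\]
and so $\mu(x)+\mu(y)<0$. Then $E(x+\epsilon,y-\epsilon)$ is strictly convex near $\epsilon=0$, which is impossible at a maximum.

Hence $x=y=a$ and $\mu(a)\ge0$. From $\int_a^{2a}\mu=0$ we get $\mu(2a)<0$. If $\mu(a)=0$, then $a$ is the point where the sign changes from $-$ to $+$. Strict concavity gives $\mu(a+\epsilon)+\mu(a-\epsilon)<0$ for small $\epsilon\ne0$, and the same contradiction. Finally, $a$ is unique because $h'(2k)-h'(k)$ is strictly decreasing on the interval where $\mu(k)>0>\mu(2k)$.
\end{proof}

Together with \eqref{eq:h}, the lemma has two consequences. If $\Gamma<0$, then $\sup E<0$. If $\Gamma\ge0$, then \eqref{eq:Gamma} has a unique maximizer $a$, and $E\le0$ with equality only at $(a,a)$, where its Hessian is negative definite. Differentiating \eqref{eq:Gamma} shows that $a$ is resonant:
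\begin{equation}\label{eq:res}
\lambda(2a)=2\lambda(a).
\end{equation}
We define the coupling coefficient $\chi$ by
\begin{equation}\label{eq:chi}
\tfrac12\mathbf f''(\mathbf c_0)[\ev_+(a),\ev_+(a)]=\chi\,\ev_+(2a)+\chi_-\,\ev_-(2a).
\end{equation}

\subsection{Stability}\label{sec:stability}

Suppose we have weights $W_\kappa(t)\ge0$, subadditive in $\kappa$, with $W_\kappa(t_0+2)\le C(1+|\kappa|)$ and
\begin{equation}\label{eq:weight}
e^{W_\kappa(t)-W_\kappa(s)}|\Phi_\kappa(t,s)|\le Ce^{t^{2/3}-3\epsilon(t-s)}
\end{equation}
for some $\epsilon>0$. The norm $\mathcal N(t)=\sum_\kappa e^{W_\kappa(t)}|\z_\kappa(t)|$ is submultiplicative and dominates $\|\z\|$.

For small data, $\mathcal N(t_0+2)\le C\|\z(t_0)\|$. Indeed, parabolic smoothing bounds the $H^1$ norm, and hence $\sum|\z_\kappa|$, at time $t_0+1$. During the next unit of time $|\Phi_\kappa(t,s)|\le Ce^{-c\kappa^2(t-s)}$. A contraction argument with the weight $e^{\rho(t-t_0-1)|\kappa|}$ therefore applies for any fixed $\rho$, as in Ref.~\cite{foias}.

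For $Z=\sup_{t\ge t_0+2}e^{2\epsilon t}\mathcal N(t)$, Duhamel's formula and \eqref{eq:weight} give $Z\le C[\mathcal N(t_0+2)+Z^2]$, with the corresponding bound for differences. By contraction, small data satisfy
\begin{equation}\label{eq:decay}
\|\z(t)\|\le Ce^{-2\epsilon t}\|\z(t_0)\|.
\end{equation}

\emph{Linear growth with $\Gamma<0$.} Choose $\epsilon$ with $E\le-3\epsilon$ and $h(0+)=-\lambda(0)>3\epsilon$. Add a large multiple of $k$ to $h$, so that $h>3\epsilon$ wherever $\lambda\ge-3\epsilon$. The function $h_+=\max(h-3\epsilon,0)$ is continuous and subadditive on $[0,\infty)$, has compact support, and has $h_+(0)>0$. For large $C_1$ it also satisfies
\[
h_+(x)-h_+(x+y)\le h_+(y)+2C_1y\qquad(x,y\ge0).
\]
This follows from uniform continuity when $y$ is small, and from boundedness otherwise. Hence $\phi(k)=h_+(|k|)+C_1|k|$ is subadditive on the whole real line. By \eqref{eq:h}, the weights $W_\kappa=t\phi(\kappa/l)$ satisfy $\dot W_\kappa\le-\lambda-3\epsilon$. So \eqref{eq:prop} gives \eqref{eq:weight}, and \eqref{eq:decay} holds.

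\emph{Faster growth.} For this paragraph only, let $l$ be nondecreasing with $\int^\infty dt/l<\infty$. Suppose that $g$ and $\mathbf c_s$ converge, and that the limit of $\mathbf f'(\mathbf c_s)-g\mathbb I$ has eigenvalues with negative real parts. Use the Euclidean norm while $k>1$, and a Lyapunov norm of the limit matrix once $k\le1$. This gives $|\Phi_\kappa(t,s)|\le C\exp\int_s^t(C_2k-3\epsilon)\,dt'$. The weights $W_\kappa=C_2|\kappa|\int_t^\infty ds/l(s)$ then yield \eqref{eq:decay} for all positive diffusivities.

\subsection{Instability: The cascade of harmonics}

From now on $\Gamma>0$ and $\chi\ne0$, and we normalize $h(a)=0$. Take a large $\kappa_1\in2\pi\mathbb N$ and set $T=\kappa_1/(al_1)$. The mode $n\kappa_1$ has actual wavenumber $k_n(t)=anT/t$. Constants do not depend on $T$, and all statements are for large $T$.

Let $\z(t;\delta)$ be the solution with
\begin{equation}\label{eq:data}
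\z(t_0;\delta)=2\delta\,\mathbf b\cos\kappa_1\xi,\qquad \delta\in\mathbb C,
\end{equation}
where $\mathbf b\in\mathbb R^2$ is chosen below. Its $m$th Taylor coefficient in $\delta$ is a trigonometric polynomial of degree at most $m$ in $\kappa_1\xi$. So for $n\ge1$ the modes $\pm n\kappa_1$ have coefficient $\delta^n\mathbf b_n(t)+O(\delta^{n+1})$, and the $\mathbf b_n$ obey a closed triangular system. Put
\[
W_n(t)=t\,h(k_n)-\gamma anT\ln t,\qquad \be_n=e^{W_n}\mathbf b_n .
\]
Then $\dot W_n=-\lambda(k_n)$ and $W_{m+n}-W_m-W_n=tE(k_m,k_n)$. The system reads
\begin{equation}\label{eq:beta}
\dot\be_n=[\A(k_n)-\lambda(k_n)+\mathsf R]\be_n+\mathbf G_n,\qquad
\mathbf G_n=\sum_{j\ge2}\ \sum_{n_1+\dots+n_j=n}e^{W_n-\sum_iW_{n_i}}\mathbf N_j[\be_{n_1},\dots,\be_{n_j}],
\end{equation}
with all $n_i\ge1$ and with $\be_n(t_0)=0$ for $n\ge2$.

Fix $I=[a-\eta,a+\eta]$ with $0<\eta\le a/10$ and $a-\eta>k_0$. While $k_n\ge a-\eta$, write $\be_n=p_n\ev_+(k_n)+q_n\ev_-(k_n)$. This basis and its inverse are bounded and have time derivatives $O(1/t)$. Hence
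\begin{equation}\label{eq:pq}
|\dot p_n|+|\dot q_n+2Sq_n|\le C(|p_n|+|q_n|)/t+C|\mathbf G_n|.
\end{equation}
Since $tS(k_n)\ge cnT$ is large, it follows that
\begin{equation}\label{eq:cone}
\frac{d}{dt}(|p_n|-|q_n|)\ge-\frac{C_3}{t}(|p_n|-|q_n|)-C|\mathbf G_n| .
\end{equation}
Let $P_n=p_n(nT)$. We choose $\mathbf b$ so that $\be_1(t_0)=(T/t_0)^{C_3}\ev_+(k_1(t_0))$. Then $|P_1|\ge1$. We show in three steps that the sequence $P_n$ is unbounded.

\emph{Step 1: Nonresonant terms are small.} Call a pair $(m,n)$ resonant at time $t$ if $k_m,k_n\in I$. Call a term of $\mathbf G_n$ resonant if $j=2$ and $(n_1,n_2)$ is resonant. By Lemma~\ref{lem:doubling} and \eqref{eq:Ebounds}, there is $\theta>0$ such that $E(x,y)\le-8\theta[1+\min(x,y)/a]$ outside $I\times I$. With $\bar t=\max(t,T)$, define
\[
\Theta_n=16(nT)^{2/3}+\theta\max(nT-3\bar t,0)-2t^{2/3},\qquad D_{mn}=tE(k_m,k_n)+\Theta_{m+n}-\Theta_m-\Theta_n .
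\]
For a nonresonant pair,
\[
D_{mn}\le-8\theta\bar t+3\theta\bar t+2t^{2/3}\le-4\theta\bar t .
\]
For a resonant pair, $mT$ and $nT$ lie in $[0.9t,1.1t]$, so the terms with $\theta$ vanish and
\[
D_{mn}\le2t^{2/3}-16(2-2^{2/3})(0.9t)^{2/3}.
\]
In both cases $D_{mn}\le-2t^{2/3}$.

Let $\mathcal X_n=\sup_te^{\Theta_n}|\be_n|$ and $\mathcal Y_n=\sum_{j\ge2}C^j\sum_{n_1+\dots+n_j=n}\mathcal X_{n_1}\cdots\mathcal X_{n_j}$. Adding the indices $n_i$ one at a time gives $|\mathbf G_n|\le e^{-\Theta_n-2t^{2/3}}\mathcal Y_n$, and this bound is nondecreasing in $t$. For $n\ge2$, \eqref{eq:prop} then gives $\mathcal X_n\le C\sup_t(te^{-t^{2/3}})\,\mathcal Y_n\le C\mathcal Y_n$. It also gives $\mathcal X_1\le CT^{C_3}e^{16T^{2/3}}$.

Put $z=e^{-17T^{2/3}}$, so that $z\mathcal X_1$ is small. The sums $\mathcal S_n=\sum_{m\le n}\mathcal X_mz^m$ satisfy $\mathcal S_n\le z\mathcal X_1+C\sum_{j\ge2}(C\mathcal S_{n-1})^j$. By induction $\mathcal S_n\le2z\mathcal X_1$, and hence $\mathcal X_n,\mathcal Y_n\le z^{-n}$.

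In a term with $j\ge3$, the pairs $(n_1,n_2)$ and $(n_1+n_2,n_3)$ cannot both be resonant. The nonresonant part of $\mathbf G_n$ is therefore at most $e^{-\Theta_n-4\theta\bar t}\mathcal Y_n$. Since $\Theta_n+4\theta\bar t\ge\theta nT$, we obtain for all $t\ge t_0$
\begin{equation}\label{eq:apriori}
|\be_n|\le e^{17nT^{2/3}+2t^{2/3}},\qquad |\mathbf G_n^{\rm nonres}|\le e^{-\theta nT/2}.
\end{equation}

\emph{Step 2: Each mode aligns with $\ev_+$.} While $a-\eta\le k_n\le1.5a$, the forcing $\mathbf G_n$ has no resonant terms. By \eqref{eq:pq}, for a suitable $C_4$ the function $Y=|q_n|-C_4|p_n|/(nT)$ satisfies $\dot Y\le-cY+C|\mathbf G_n|$. A time of at least $nT/5$ passes between $k_n=1.5a$ and the entry of $k_n$ into $I$. So \eqref{eq:apriori} gives $Y\le e^{-cnT}$ for $k_n\in I$. Inserting this in \eqref{eq:pq} and applying Gronwall's inequality from $t=nT$, we get
\begin{equation}\label{eq:align}
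\be_n(t)=P_n\Big[\ev_+(a)+O\Big(\frac{1+|t-nT|}{nT}\Big)\Big]+O(e^{-cnT})\qquad\text{for }k_n(t)\in I .
\end{equation}

\emph{Step 3: The resonant terms cannot all cancel.} Suppose that $M=\sup_n|P_n|$ is finite. Recall that $M\ge1$. Choose $n$ with $|P_n|\ge M/2$, and put $\Sigma=nT$ and $\Lambda=\sqrt\Sigma\ln\Sigma$. Call a quantity negligible if it is $O(M^2\Sigma^{-j})$ for every $j$. Consider a mode $N\ge2$ with $|NT-2\Sigma|\le\Lambda$.

For a resonant pair with $m+m'=N$, the negative definite Hessian gives
\[
tE(k_m,k_{m'})\le-c\,[(mT-t)^2+(m'T-t)^2]/\Sigma .
\]
By \eqref{eq:apriori} and \eqref{eq:align}, $\mathbf G_N$ is thus negligible unless $|t-\Sigma|\le\Lambda$. By \eqref{eq:pq}, $\be_N(\Sigma-\Lambda)$ is negligible too.

Put $y_m=(mT-\Sigma)/\sqrt\Sigma$ and $u=(t-\Sigma)/\sqrt\Sigma$. For $|t-\Sigma|\le\Lambda$, pairs with $\max(|y_m|,|y_{m'}|)>2\ln\Sigma$ are negligible. For the other pairs, Taylor's formula gives
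\[
tE(k_m,k_{m'})=-\alpha(y_m-y_{m'})^2-\alpha'(y_m+y_{m'}-2u)^2+O(\Sigma^{-1/2}\ln^3\Sigma),
\]
where $\alpha=a^2\mu(a)/4>0$ and $\alpha'=\alpha-a^2\mu(2a)/2>0$. Define
\[
\tilde P_m=e^{-2\alpha y_m^2}P_m,\qquad \Pi=\sum_{m\ge1}\tilde P_m^2\ge M^2/4,\qquad \Omega_N=e^{\alpha(NT-2\Sigma)^2/\Sigma}\ge1 .
\]
The sum over pairs becomes a convolution, because
\[
e^{-\alpha(y_m-y_{m'})^2}P_mP_{m'}=\Omega_N\tilde P_m\tilde P_{m'} .
\]
Also $\sum_{m+m'=N}|\tilde P_m\tilde P_{m'}|\le\Pi$, so $|\mathbf G_N|\le C\Omega_N\Pi$. We integrate \eqref{eq:beta} across $|t-\Sigma|\le\Lambda$, using \eqref{eq:chi}, \eqref{eq:pq} and \eqref{eq:align}. At $t=\Sigma+\Lambda$ this gives
\begin{equation}\label{eq:square}
p_N=\Omega_N\Big[\frac\chi2\sqrt{\frac{\pi\Sigma}{\alpha'}}\,(\tilde P*\tilde P)_N+O(\Pi\ln^4\Sigma)\Big],\qquad q_N=O(\Omega_N\Pi).
\end{equation}

On the circle the $L^4$ norm dominates the $L^2$ norm, so Parseval's identity gives $\sum_N(\tilde P*\tilde P)_N^2\ge\Pi^2$. Since $|(\tilde P*\tilde P)_N|\le NM^2/\Omega_N$, the indices with $|NT-2\Sigma|>\Lambda$ contribute less than $\Pi^2/4$. At most $3\Lambda$ indices remain, so one of them has $|(\tilde P*\tilde P)_N|\ge\Pi/(2\sqrt\Lambda)$.

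For this $N$, \eqref{eq:square} gives $|p_N|-|q_N|\ge\Sigma^{1/5}M^2$. Integrating \eqref{eq:cone} up to $t=NT$ gives $|P_N|\ge c\,\Sigma^{1/5}M^2>M$, because $\Sigma\ge T$ is large. This is a contradiction.

So $P_n$ is unbounded. As $W_n(nT)=-\gamma anT\ln(nT)$, we conclude that
\begin{equation}\label{eq:cascade}
|\mathbf b_n(nT)|^{1/n}\ge(nT)^{\gamma aT}\qquad\text{for infinitely many }n .
\end{equation}

\subsection{Instability: Growth does not stall at small amplitude}

Equation \eqref{eq:cascade} concerns Taylor coefficients. To turn it into a statement about real solutions we need one more estimate, a localized form of logarithmic convexity \cite{agmon}. Fix a small $\epsilon_1\in(0,1)$. The heat flow contracts $\|\cdot\|$, so there is $L\ge1$ such that real and complex solutions satisfy
\begin{equation}\label{eq:L}
\|\z(t)\|\le e^{L(t-s)}\|\z(s)\|\qquad(t\ge s)
\end{equation}
as long as $\|\z\|\le\epsilon_1$.

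\begin{lemma}\label{lem:stall}
For each $K\ge1$ there are $\epsilon_0\in(0,\epsilon_1)$ and $\theta_0,H_0>0$ with the following property. Let a real solution satisfy $\|\z(t)\|\le\epsilon_0$ for all $t$. If $\|\z(t_*)\|\le e^{-2H}$ with $H_0\le H\le\theta_0t_*$, then $\|\z(t)\|\le e^{-H}$ for $t_*\le t\le t_*+KH$.
\end{lemma}

\begin{proof}
Here constants may depend on $K$. Let $\varphi=\ln\|\z\|$. The slope of an interval is the increment of $\varphi$ on it divided by its length.

\emph{Claim.} Let $\tau$ be large and $\tau/t$ small. Suppose that $[t-\tau,t]$ has slope $\nu\ge1/(2K)$ and that $\varphi(t)\le-(L+1)\tau$. Then $[t,t+\tau]$ has slope at least $\nu-C(\tau^{-1}\ln\tau+\tau/t)$.

By \eqref{eq:L}, $\|\z\|\le e^{-\tau}$ on $[t-\tau,t+\tau]$. Let $|\z(t,\cdot)|$ be largest at $\xi_0$, and put
\[
w(\xi)=[1+l(t)^2\tau^{-4}\sin^2\pi(\xi-\xi_0)]^{-1},\qquad \ps=w\z,\qquad \varepsilon=\tau^{-2}+1/t .
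\]
Since $|\partial_xw|+|\partial_x^2w|\le C\tau^{-2}w$, for times $s\in[t-\tau,t+\tau]$ we have
\[
\partial_s\ps=(\J+\D\partial_x^2)\ps+\mathbf F_0+\partial_x\mathbf F_1,\qquad |\mathbf F_0|+|\mathbf F_1|\le C\varepsilon|\ps| .
\]

We choose Hermitian forms $|\cdot|_k^2$, uniformly equivalent to $|\cdot|^2$, as follows. For $k\ge k_-$ we take $|p|^2+|q|^2$ in the basis $\ev_\pm$. On $[0,k_0]$ we take the Lyapunov form of the stable matrix $\A(k)$. We join the two by a smooth convex combination inside $(k_0,k_-)$, where both are Lyapunov forms. Along each mode these forms have time derivative $O(1/t)$. With $\hat\lambda=\max(\lambda,0)$, and with $p_\kappa$ the $\ev_+$ component of $\ps_\kappa$, define
\[
U(s)=l(t)\sum_\kappa|\ps_\kappa|_k^2,\qquad V(s)=l(t)\sum_\kappa\hat\lambda(k)|p_\kappa|^2,\qquad Q=V/U\le\max\lambda .
\]
The dissipation at large $k$ absorbs $\partial_x\mathbf F_1$, and $\hat\lambda$ is Lipschitz with compact support. Therefore
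\[
\dot U\le2V+C\varepsilon U,\qquad \dot V\ge2l(t)\sum_\kappa\hat\lambda^2|p_\kappa|^2-C\varepsilon U\ge2V^2/U-C\varepsilon U,
\]
where the last step is the Cauchy--Schwarz inequality. It follows that $\dot Q\ge-C\varepsilon$.

Integrating $w^2$ gives $U(s)\le C\tau^2\|\z(s)\|^2$. Parabolic smoothing from $L^2$ to $L^\infty$ gives $\|\z(t)\|^2=|\ps(t,\xi_0)|^2\le CU(t-1)$. So $\ln U$ increases by at least $2\nu\tau-C\ln\tau$ on $[t-\tau,t-1]$, and $Q\ge\nu-C(\tau^{-1}\ln\tau+\varepsilon)$ at some time in that interval. Hence, throughout $[t-1,t+\tau]$,
\[
Q\ge\nu-C(\tau^{-1}\ln\tau+\tau/t)\ge1/(4K),\qquad \dot V/V\ge2Q-C\varepsilon .
\]
Since $V(t-1)\ge c\|\z(t)\|^2$ and $V(t+\tau)\le C\tau^2\|\z(t+\tau)\|^2$, the claim follows.

Now take $\tau_0$ large, $H_0=L\tau_0$ and $\epsilon_0=e^{-2(L+1)\tau_0}$. If the conclusion of the lemma fails, $\varphi$ rises from $-2H$ to $-H$ on an interval after $t_*$ whose length lies in $[H/L,KH]$. Its slope is at least $1/K$. Starting from it, we update the current interval $[t-\tau,t]$ by this rule:
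\begin{itemize}
\item If $\varphi(t)\le-(L+1)\tau$, advance to $[t,t+\tau]$.
\item Otherwise, if $\tau\ge2\tau_0$, pass to the half with the larger slope.
\item Otherwise stop.
\end{itemize}
When a length $\tau$ first appears, \eqref{eq:L} gives $\varphi\ge-(3L+2)\tau$ at the right endpoint. While the slope is at least $1/(2K)$, each advance raises $\varphi$ by at least $\tau/(2K)$. So there are at most $C$ advances for each length. Summing over the lengths, the total loss of slope is at most $C(\tau_0^{-1}\ln\tau_0+K\theta_0)$. This is less than $1/(2K)$ for large $\tau_0$ and small $\theta_0$. The claim therefore applies at every advance, and the process stops. At that point $\|\z\|>\epsilon_0$, a contradiction.
\end{proof}

\subsection{Instability: From the cascade to real solutions}

Put $c_1=k_-/(12a)$ and fix an integer $K>32L\ln2/(c_1\gamma a)$. Take $\epsilon_0$ from Lemma~\ref{lem:stall}, and then take $T$ large. Assume, for a contradiction, that $\sup_t\|\z(t;\delta)\|\le\epsilon_0$ for all sufficiently small real $\delta$.

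For large $j$, let $s_j$ be the supremum of the times up to which $\|\z(\cdot\,;\delta)\|\le\epsilon_1$ for all complex $|\delta|\le2^{-j}$. Up to that time the solution is holomorphic in $\delta$ on this disc. The sequence $s_j$ is nondecreasing, and it tends to infinity by \eqref{eq:L}. If $s_j\ge nT$, Cauchy's estimate gives $|\mathbf b_n(nT)|\le2^{jn}$. For each $n$ in \eqref{eq:cascade}, the largest $j$ with $2^j<(nT)^{\gamma aT}$ therefore has $s_j<nT$. So all $s_j$ are finite, and
\begin{equation}\label{eq:fast}
\liminf_{j\to\infty}\frac{T\ln s_j}{j}\le\frac{\ln2}{\gamma a}.
\end{equation}

Let $|\delta|\le2^{-j-K}$ and $n_0=k_-s_j/(3aT)$. For $t\le s_j$, the Schwarz lemma bounds the coefficient of the mode $n\kappa_1$ by $2^{-K|n|}$. So the modes with $|n|>n_0$ contribute at most $C2^{-Kn_0}$.

The other modes have $k\le2k_-/3$ on $[s_j/2,s_j]$. Their $L^2(d\xi)$ norm $y$, measured with the Lyapunov forms of $\A(k)$, satisfies
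\[
\dot y\le-cy+C(\epsilon_1+1/t)(y+2^{-Kn_0}).
\]
Since $\epsilon_1$ is small, $y(s_j)\le C(e^{-cs_j}+2^{-Kn_0})$, and the second term dominates for large $T$. Thus, for large $j$,
\[
\|\z(s_j;\delta)\|\le C\sqrt{n_0}\,2^{-Kn_0}\le e^{-2H_j},\qquad H_j\equiv Kn_0/4=c_1Ks_j/T .
\]

There are two cases. In the first, $s_{j+K}>s_j+KH_j$. In the second, $s_{j+K}\le s_j+KH_j\le2s_j$, and Lemma~\ref{lem:stall} gives $\|\z(s_{j+K};\delta)\|\le e^{-H_j}$ for real $|\delta|\le2^{-j-K}$.

In the second case we use the two-constants theorem \cite{ransford} on each half-disc. If a holomorphic function is bounded by $1$ on a disc and by $m\le1$ on a diameter, it is bounded by $m^{1/3}$ on the concentric disc of half the radius. Indeed, the harmonic measure of the diameter there is at least $1-\frac4\pi\arctan\frac12>\frac13$. Hence $\|\z(s_{j+K};\delta)\|\le e^{-H_j/3}$ for complex $|\delta|\le2^{-j-K-1}$. By \eqref{eq:L}, $s_{j+K+1}-s_{j+K}\ge H_j/(4L)$.

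Put $u_j=T\ln(s_{j+1}/s_j)\ge0$. Using $\ln(1+x)\ge x/2$ on $[0,1]$, we find in both cases
\[
u_{j+K}+\frac1K\sum_{i=j}^{j+K-1}u_i\ge\frac{c_1K}{16L}.
\]
Summing over $j$ gives $\liminf T\ln s_j/j\ge c_1K/(32L)$. By the choice of $K$, this contradicts \eqref{eq:fast}.

Hence there are arbitrarily small real $\delta$ for which $\|\z\|$ reaches $\epsilon_0$. The spatial mean of $\z$ starts at zero and solves a uniformly exponentially stable linear equation with forcing $O(\|\z\|^2)$. It is therefore $O(\epsilon_0^2)$ when $\|\z\|$ first reaches $\epsilon_0$, so the departure is spatially inhomogeneous.

\subsection{Summary of the conditions}

We have proved the following statement, which Table~\ref{tab:conditions} compares with the fixed domain.

\begin{result}\label{res:main}
Assume (H1) and (H2), and let the domain grow linearly, with any rate and any initial length.
\begin{itemize}
\item[(a)] The linearization about $\mathbf c_s(t)$ is exponentially stable.
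\item[(b)] If $\Gamma<0$, then $\mathbf c_s(t)$ is stable for the nonlinear equation \eqref{eq:system}, and small perturbations decay exponentially.
\item[(c)] If $\Gamma>0$ and $\chi\ne0$, then $\mathbf c_s(t)$ is unstable. There is $\epsilon_0>0$ such that, for every large $\kappa_1$, arbitrarily small real data of the form \eqref{eq:data} reach the size $\epsilon_0$ in the supremum norm.
\end{itemize}
\end{result}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
\# & Large fixed domain & Linear growth & $\int^\infty dt/l<\infty$\\
\hline\hline
S) Stable & $\max\lambda<0$ & $\Gamma<0$ & always\\
\hline
I) Unstable & $\max\lambda>0$ & $\Gamma>0$ and $\chi\ne0$ & never\\
\hline
\end{tabular}
\caption{Effect of diffusion on a homogeneous state that is exponentially stable without it. The last column includes exponential growth and uses the hypotheses at the end of Sec.~\ref{sec:stability}.}\label{tab:conditions}
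\end{table}

Some condition on the nonlinearity is needed in (c), since by (a) affine kinetics are stable. At the classical threshold $\sigma_{\D\J}=2\sqrt{\Delta_\D\Delta_\J}$ we have $\Gamma<0$. If $\sigma_{\D\J}\ge\frac52\sqrt{\Delta_\D\Delta_\J}$, then $k_+\ge2k_-$ and $\Gamma>0$. The threshold for linear growth thus lies strictly between these two values.

\section{A study case: linear growth of the Brusselator}\label{sec:case}

We take $\mathbf f=(A-(B+1)c_u+c_u^2c_v,\;Bc_u-c_u^2c_v)^T$ with the parameters of Ref.~\cite{part3}: $A=1$, $d_u=0.1$ and $d_v=1$. We consider $1<B<2$ and any $r$ for which $\mathbf c_s\to\mathbf c_0=(1,B)^T$. The classical threshold is $B_T=(1+\sqrt{0.1})^2\approx1.732$. For $k>k_0$, the characteristic equation is
\begin{equation}\label{eq:char}
\lambda^2+(2-B+1.1k^2)\lambda=k^2G(k),\qquad G(k)=B-1.1-0.1k^2-k^{-2},
\end{equation}
and $\lambda+1+k^2=X+S>\omega=\sqrt B>1$.

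The derivative $\partial_B\lambda$ equals $1/2$ for $k<k_0$ and $(\lambda+k^2)/(2S)>0$ for $k>k_0$. So $\Gamma$ is continuous and strictly increasing in $B$. To locate its zero, let $\langle\cdot\rangle$ be the mean for the probability measure $2kq^{-2}dq$ on $[k,2k]$. Then
\[
\langle G\rangle=B-1.1-0.2k^2-\frac{7}{12k^2}\le B-1.783,\qquad G\le B-1.732 .
\]

Let $B=1.77$. If $\Gamma\ge0$, Lemma~\ref{lem:doubling} places the maximizer above $k_0$, and $k_0^2=(2\sqrt B-B)/0.9>0.9$. For $q>k_0$, \eqref{eq:char} gives $\lambda\le\varrho G$ with $\varrho=q^2/(0.23+1.1q^2)\in[0.73,0.91]$. Thus
\[
\langle\lambda\rangle\le0.73\times(-0.013)+0.18\times0.038<0 ,
\]
a contradiction. So $\Gamma<0$.

Let $B=1.80$ and $k^2=1.7$. For $q^2\in[1.7,6.8]$, the characteristic polynomial at $-0.2$ equals $0.1q^4-0.92q^2+1<0$. Hence $-0.2<\lambda\le0.068/1.1$. So $\lambda=\varrho G$ with $\varrho=q^2/(0.2+\lambda+1.1q^2)\in[0.79,0.91]$. Since $\langle G\rangle>0.016$,
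\[
\langle\lambda\rangle\ge0.91\times0.016-0.12\times0.068>0 ,
\]
and $\Gamma>0$. Therefore $\Gamma$ has a single zero $B_*$, and
\begin{equation}
1.77<B_*<1.80 .
\end{equation}

It remains to check that $\chi\neq0$. The left side of \eqref{eq:chi} is
\[
B\,\frac{\lambda(a)+a^2-1}{\lambda(a)+a^2+1}\,(1,-1)^T .
\]
The vector $(1,-1)^T$ is not parallel to $\ev_-(2a)$, because $X+S>1$. So $\chi=0$ would require $\lambda(a)=1-a^2$. Then \eqref{eq:char} gives $B=4-1.8a^2$, so that $1<a^2<2$. The resonance \eqref{eq:res} and \eqref{eq:char} at $2a$ then give $0.4a^4-3.2a^2+1=0$, which has no root in that range.

The homogeneous state is thus stable for $1<B<B_*$ and unstable for $B_*<B<2$. Linear growth, however slow, stabilizes at least $14\%$ of the classical interval $(B_T,2)$. This includes the value $B=1.75$ used in Ref.~\cite{part3}, at which the inequalities S1, S2, I4 and I5 of that work hold for all large times.

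\section{Discussion and conclusions}

For linear growth, the Turing bifurcation of the time-dependent homogeneous state is located at $\Gamma=0$. The condition involves only the fixed-domain dispersion relation. Dilution and the drift of the homogeneous state were kept throughout the proof, and they do not move the threshold.

Conditions on single modes \cite{part3,vgkk} detect transient amplification. Result~\ref{res:main}(b) shows that this is not sufficient for instability. Parts (a) and (c) show that decay of the linearized problem is not sufficient for stability. Hence the Lyapunov exponents that characterize the instability on convergent or periodic domains \cite{hms} do not decide it under linear growth.

The single-mode conditions remain relevant for disturbances of finite size and for sustained noise. Whenever $\max\lambda>0$, the stability in (b) is not uniform in the time at which the perturbation is applied. Indeed, for a perturbation of fixed actual wavelength applied later and later, \eqref{eq:pert} converges on bounded time intervals to the unstable fixed-domain problem. Our result is therefore compatible with the simulations of Ref.~\cite{part3}, which use disturbances of $10\%$ and a tenfold change in length.

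We have not treated the borderline cases $\Gamma=0$ and $\chi=0$, sublinear growth, higher dimensions, or the pattern that forms after onset. Linear shrinkage ends in finite time, so the long-time question studied here does not arise for it.

\begin{thebibliography}{99}
\bibitem{part3} A. Ledesma-Dur\'an, \emph{Turing patterns on a two-component isotropic growing system. Part 3}, arXiv:2310.00528 (2023).
\bibitem{guo} Y. Guo and H. J. Hwang, \emph{Pattern formation (II): The Turing instability}, arXiv:math/0510419 (2005).
\bibitem{mgm} A. Madzvamuse, E. A. Gaffney and P. K. Maini, J. Math. Biol. \textbf{61}, 133 (2010).
\bibitem{klika} V. Klika and E. A. Gaffney, Proc. R. Soc. A \textbf{473}, 20160744 (2017).
\bibitem{vgkk} R. A. Van Gorder, V. Klika and A. L. Krause, J. Math. Biol. \textbf{82}, 4 (2021).
\bibitem{part2} A. Ledesma-Dur\'an, \emph{Turing patterns on a two-component isotropic growing system. Part 2}, arXiv:2308.12360 (2023).
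\bibitem{hms} G. Hetzer, A. Madzvamuse and W. Shen, Discrete Contin. Dyn. Syst. \textbf{32}, 3975 (2012).
\bibitem{liang} Y. Liang and X.-Q. Zhao, \emph{Turing instability for periodic reaction-diffusion systems}, arXiv:2611.33442 (2026).
\bibitem{crampin} E. J. Crampin, E. A. Gaffney and P. K. Maini, Bull. Math. Biol. \textbf{61}, 1093 (1999).
\bibitem{asch} A. Asch, M. Avery, A. Cortez and A. Scheel, Eur. J. Appl. Math. \textbf{36}, 1 (2025); arXiv:2309.14959.
\bibitem{trefethen} L. N. Trefethen, A. E. Trefethen, S. C. Reddy and T. A. Driscoll, Science \textbf{261}, 578 (1993).
\bibitem{bm} J. Bedrossian and N. Masmoudi, Publ. Math. IH\'ES \textbf{122}, 195 (2015).
\bibitem{perron} O. Perron, Math. Z. \textbf{32}, 703 (1930).
\bibitem{foias} C. Foias and R. Temam, J. Funct. Anal. \textbf{87}, 359 (1989).
\bibitem{agmon} S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. \textbf{20}, 207 (1967).
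\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~4.3.
\end{thebibliography}

\end{document}
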